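\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

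\title{\Large\bf Eigenspaces of transfer matrices at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the joint spectrum of the transfer matrices of the $\U_q(\wh\gl_n)$ spin chain
at a root of unity, in the commensurate sectors, where the chain has a loop algebra symmetry.
The eigenvalues come from polynomial solutions of a Wronskian equation with a unipotent twist.
For generic inhomogeneities every eigenspace is an irreducible module over the loop algebra
of $\sll_n$, and we calculate its Drinfeld polynomials. For $n=2$ the same holds for the
homogeneous XXZ chain, and the Drinfeld polynomials have simple real roots.
This proves, in these sectors, the description of the degeneracies proposed by
Fabricius and McCoy (2001), and extends it to all $n$.
\end{abstract}

\section{Introduction}
\label{sec:int}

In the $R$-matrix approach to quantum groups \cite{rtf}, the generators of $\U_q(\gl_n)$
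are combined into an operator $L(u)=L^+-uL^-$, from which commuting elements are
produced by taking traces. Traces over $\CC^n$ lead to the {\em quantum Gelfand invariants}.
Jing, Liu and Molev \cite{jlm} derived their eigenvalues from a Liouville formula,
for $q$ not a root of unity. Traces over representations of $\U_q(\gl_n)$ lead to
{\em transfer matrices}, whose diagonalization is the problem for which the approach was created.

Let $W=(\CC^n)^{\ot N}$, where $n\geqslant2$. Its standard basis is labeled by words
$w_1\dots w_N$ in the letters $1,\dots,n$. The weight space $W_m$ is spanned by the words
with $m_j$ letters $j$ for each $j$. Choose {\em inhomogeneities} $z_1,\dots,z_N$ and a
{\em twist} $\xi\in(\CC^*)^n$. The transfer matrices act on $W_m$ by
\begin{equation}\label{tk}
T_k(u)=\tr_{\Lambda^k} Z\,L_1(uz_1)\cdots L_N(uz_N),\qquad k=0,\dots,n.
\end{equation}
Here $\Lambda^k$ is the $\U_q(\gl_n)$-module with the highest weight $(1^k)$, and $Z$ multiplies
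its vectors of weight $\lambda$ by $\prod_j Z_j^{\lambda_j}$, where $Z_j=\xi_jq^{m_j}$. Set
\[
t=q^2,\qquad \phi(u)=(1-uz_1)\cdots(1-uz_N).
\]

For generic parameters the joint eigenvalues of \eqref{tk} are simple and are
described by the Bethe ansatz. This fails when $t$ is a root of unity.
Deguchi, Fabricius and McCoy \cite{dfm} discovered that the XXZ chain, which is the case $n=2$,
then has an $\sll_2$ loop algebra symmetry. Korff and McCoy \cite{km} extended the symmetry
to higher rank. Fabricius and McCoy \cite{fm1,fm2} observed that the Bethe equations no longer
determine all eigenvectors, and proposed a description of the spectrum. According to it,
each eigenspace is a tensor product of two-dimensional evaluation modules, and the evaluation
parameters are given by the roots of an explicit polynomial built from the Bethe roots.

Deguchi \cite{d} showed that regular Bethe vectors are highest vectors for the loop algebra and
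computed their highest weights. He also gave an inhomogeneous example in which such a vector
generates a reducible module. Further Bethe vectors and $Q$-operators at roots of unity were studied in
\cite{b,k,mlp,t}, and counting formulas were proposed in \cite{hjm}. To our knowledge, three
questions remained open even for the XXZ chain: whether all eigenvalues are accounted for, whether the
eigenspaces are irreducible, and whether the evaluation parameters are distinct. We answer
these questions below.

Suppose that $t$ has order $\ell\geqslant2$ and write $x=u^\ell$. We fix the sign of $q$
by $(-q)^\ell=-1$, which is automatic for even $\ell$. This is only a normalization, since the
spectrum depends on $t$ alone (Proposition~\ref{prop:gen}). Suppose that $N=nc+\ell M$ with
$0\leqslant c<\ell$ and $M\geqslant0$. The {\em commensurate sector} is
\[
\Hc=\bigoplus_{m_1\equiv\dots\equiv m_n\equiv c\ (\mathrm{mod}\ \ell)}W_m,
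\qquad\text{with the twist}\quad \xi=(1,\dots,1).
\]
For nonzero $z_a$ the loop algebra $L\sll_n=\sll_n[\zeta,\zeta^{-1}]$ acts on $\Hc$ and commutes with all
$T_k(u)$; see Section~\ref{sec:loop}.

Let $\nu_1\leqslant\dots\leqslant\nu_n$ be a weight of $\Hc$. Consider a row
$p=(p_1,\dots,p_n)$ of polynomials in $u$ with $\deg p_j\leqslant\nu_j$, and an upper unitriangular
matrix $g$ over $\CC[x]$ with $\deg_u g_{ij}\leqslant\nu_j-\nu_i$.
Form the $(n+1)\times n$ matrix with the rows
\begin{equation}\label{rows}
p(t^ru)\,g^r,\qquad r=0,\dots,n,
\end{equation}
and let $\Delta_k(u)$ be its minor obtained by deleting the row $r=n-k$. We call $(p,g)$ a
{\em solution of type $\nu$} if it satisfies the Wronskian equation
\begin{equation}\label{wr}
\Delta_0(u)=\phi(u).
\end{equation}

\begin{thm}\label{thm:spec}
Let $z_1,\dots,z_N$ be any nonzero complex numbers. The joint eigenvalues of
$T_0(u),\dots,T_n(u)$ on $\Hc$ are exactly the tuples $\big(\Delta_0(u),\dots,\Delta_n(u)\big)$
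associated with solutions of \eqref{wr}.
\end{thm}

Let $Q_i(u)$ be the leading principal minor of order $i$ of the matrix \eqref{rows}, normalized by
$Q_i(0)=1$. Thus $Q_0=1$ and $Q_n=\phi$. The roots of the $Q_i$ satisfy the nested Bethe equations, and
\begin{equation}\label{fm}
P_i(u^\ell)=\frac1\ell\sum_{r=0}^{\ell-1}
\frac{Q_{i+1}(t^ru)\,Q_{i-1}(t^{r+1}u)}{Q_i(t^ru)\,Q_i(t^{r+1}u)},\qquad i=1,\dots,n-1,
\end{equation}
defines a polynomial $P_i(x)$ of degree $(\nu_{i+1}-\nu_i)/\ell$; see Lemma~\ref{lem:sol}.
For $n=2$ this is the polynomial of \cite{fm2}. Write $P_i(x)=\prod_s(1-\alpha_{is}x)$.
For an $\sll_n$-module $V$, denote by $V(b)$ the evaluation module at $\zeta=b$.

\begin{thm}\label{thm:irr}
For generic $z_1,\dots,z_N$ the transfer matrices are diagonalizable on $\Hc$.
For each solution of \eqref{wr} the numbers $\alpha_{is}$ are pairwise distinct, and the corresponding
eigenspace is the irreducible $L\sll_n$-module
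\begin{equation}\label{mod}
\bigotimes_{i=1}^{n-1}\ \bigotimes_{s}\ \big({\textstyle\bigwedge^{n-i}}\,\CC^n\big)(q^{\ell}\alpha_{is}).
\end{equation}
\end{thm}

The example in \cite{d} shows that some condition on the $z_a$ is needed.
For $n=2$ we can reach the homogeneous chain.

\begin{thm}\label{thm:xxz}
If $n=2$, then all assertions of Theorem~\ref{thm:irr} hold for arbitrary positive real $z_1,\dots,z_N$,
including $z_1=\dots=z_N=1$. Moreover, the evaluation parameters $q^\ell\alpha_{1s}$ are real and positive.
\end{thm}

For even $N$, Theorem~\ref{thm:xxz} covers the sector $S^z\equiv0\pmod\ell$ of the periodic XXZ chain,
because $Z_1=Z_2$ there. Each eigenvalue of $T_1(u)$ in this sector has multiplicity exactly $2^{\deg P_1}$.
We do not treat the degeneracies in the non-commensurate sectors.

Theorems~\ref{thm:spec} and \ref{thm:irr} are proved in Section~\ref{sec:hilb} by letting a generic
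twist tend to $1$. The main observation is that the spaces of Baxter polynomials for different twists fit
into a vector bundle over the Hilbert scheme of $M$ points on $n$ colliding lines. The
multiplicities in \eqref{mod} are then those familiar from the work of Grojnowski and Nakajima on curves
in surfaces \cite[Ch.~9]{n}. The evaluation parameters are found with the help of a
dynamical Weyl group operator. Theorem~\ref{thm:xxz} is proved in Section~\ref{sec:xxz}.
Its proof is inspired by the use of self-adjointness for the XXX chain in \cite{mtv1}.

\section{Wronskian equations}
\label{sec:wr}

Our conventions for $\U_q(\gl_n)$ agree with \cite{jlm}. Set
\[
R(v)=(q-q^{-1}v)\sum_ie_{ii}\ot e_{ii}+(1-v)\sum_{i\ne j}e_{ii}\ot e_{jj}
+(q-q^{-1})\sum_{i<j}\big(e_{ij}\ot e_{ji}+v\,e_{ji}\ot e_{ij}\big).
\]
The algebra is generated by the entries of an upper triangular matrix $L^+$ and a lower triangular
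matrix $L^-$. Their diagonal entries are mutually inverse, and
\begin{equation}\label{rll}
R(u/v)L_1(u)L_2(v)=L_2(v)L_1(u)R(u/v).
\end{equation}
The element $l^\pm_{ij}$ has weight $\epsilon_i-\epsilon_j$, and $l^\pm_{ii}$ acts by $q^{\mp\lambda_i}$
on vectors of weight $\lambda$. The modules $\Lambda^k$ are defined over $\CC[q,q^{-1}]$.
Hence \eqref{tk} makes sense for all $q\ne0$, and identities between these operators can be checked for generic $q$.

We will use some standard properties of transfer matrices; see e.g. \cite{br,mn}.
They commute with each other and have degree at most $N$ in $u$. We have $T_0(u)=\phi(u)$ and
$T_n(u)=\xi_1\cdots\xi_n\,\phi(tu)$. Since $L^\pm$ are triangular, for nonzero $z_a$ the values of
$T_k(u)/\phi(u)$ at $0$ and $\infty$ are the $k$-th elementary symmetric polynomials in the $\xi_j$
and in the $\xi_jt^{m_j}$, respectively. Finally, we have the fusion relations
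\begin{equation}\label{fus}
T_{k-1}(u)\,T_1(tu)=\phi(u)\,T_k(tu)+\phi(tu)\,T'_k(u),\qquad k=2,\dots,n.
\end{equation}
Here $T'_k(u)$ is the polynomial given by \eqref{tk} with the highest weight $(2,1^{k-2})$ in place of $(1^k)$.
The two terms come from the two composition factors of the tensor product of the evaluation modules
$\Lambda^{k-1}$ and $\Lambda^1$.

Call $\xi$ {\em nonresonant} if $\xi_i/\xi_j\notin t^{\ZZ}$ for $i\ne j$. Let $\Omega_m\cong\CC^N$
be the space of rows of polynomials
\[
p_j(u)=1+p_{j,1}u+\dots+p_{j,m_j}u^{m_j},\qquad j=1,\dots,n.
\]
For $p\in\Omega_m$ define $\Delta_k^\xi(p)$ as the minors of \eqref{rows} with $g=\diag(\xi_1,\dots,\xi_n)$,
divided by $\prod_{i<j}(\xi_j-\xi_i)$. The next proposition is a form of the known
completeness of the Bethe ansatz for generic twists; cf. \cite{mn,mtv2,rtv}. We include a proof
to have the statement for every $q$.

\begin{prop}\label{prop:gen}
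Let $q\in\CC^*$ and let $\xi$ be nonresonant. The map $p\mapsto\Delta^\xi_0(p)$ is finite of degree
$\dim W_m$. For any $z\in\CC^N$, the joint spectrum of the $T_k(u)$ on $W_m$ consists of the tuples
$\big(\Delta_k^\xi(p)\big)$, where $p$ runs over the fiber $\Delta_0^\xi(p)=\phi$. Both sets are counted with multiplicities.
\end{prop}

\begin{proof}
If $\deg p_j=r_j$, then the coefficient of $u^{r_1+\dots+r_n}$ in $\Delta_0^\xi(p)$ is a nonzero multiple of
the Vandermonde determinant of the $\xi_jt^{r_j}$. Hence $\deg\Delta_0^\xi(p)=\sum r_j$.
The map is homogeneous for the grading $\deg p_{j,r}=r$, and its fiber over $1$ is a single point.
So it is finite and flat of degree $N!/(m_1!\cdots m_n!)$. It remains finite and flat when $q$ and $\xi$
vary subject to the finitely many inequalities just used. The assertion on the spectrum is thus a family of algebraic
identities between traces. We may therefore assume that $q,\xi,z$ are generic and $|t|>1$.

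Let $(\theta_k(u))$ be a joint eigenvalue. For each $j$ the equation
\begin{equation}\label{bax}
\sum_{k=0}^n(-1)^k\,\theta_k(u)\,\xi_j^{\,n-k}\,p_j(t^{n-k}u)=0
\end{equation}
has a unique power series solution with $p_j(0)=1$. Its coefficients grow at most geometrically, and
\eqref{bax} continues it meromorphically to $\CC$. Suppose that $t^ns$ is a pole of the smallest modulus.
Then $s$ is a root of $\phi$, and it is simple. By \eqref{fus},
\[
\phi(s/t)\,\theta_k(s)=\theta_1(s)\,\theta_{k-1}(s/t),\qquad k=1,\dots,n,
\]
while $\theta_n(s/t)=0$. Hence the sum of the terms with $k\geqslant1$ in \eqref{bax} at $u=s$ is
a multiple of the left hand side of \eqref{bax} at $u=s/t$. It vanishes, so there is no pole at $t^ns$.
Thus $p_j$ is entire.

Since the ratios $\theta_k/\phi$ are bounded near $\infty$, equation \eqref{bax} shows that $p_j$ has
polynomial growth. So it is a polynomial, and the values of $\theta_k/\phi$ at $\infty$ force $\deg p_j=m_j$.
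Cramer's rule gives $\theta_k/\phi=\Delta^\xi_k/\Delta^\xi_0$. For $k=n$ this is the Liouville formula
$\phi(tu)/\phi(u)=\Delta^\xi_0(tu)/\Delta^\xi_0(u)$. Therefore $\Delta_0^\xi=\phi$ and $\theta_k=\Delta_k^\xi$.

It remains to see that the spectrum is generically simple, for then it exhausts the fiber. Let all ratios
$\xi_{j+1}/\xi_j$ tend to $0$. Only the highest vector of $\Lambda^k$ contributes to the limit of
$T_k(u)/(\xi_1\cdots\xi_k)$. The limit is triangular in the basis of words, since the rightmost letter
which it changes must increase. Its diagonal entries are
$\prod_{w_a\leqslant k}(1-tuz_a)\prod_{w_a>k}(1-uz_a)$, and together they determine the word.
\end{proof}

Now return to the case where $t$ has order $\ell$. Denote the part of a series $F(u)$ containing only powers of $x$ by
\[
\Av F=\frac1\ell\sum_{r=0}^{\ell-1}F(t^ru).
\]
A {\em complete string} is a nonconstant polynomial in $x$. Let $\tau$ be the automorphism of
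$\CC(u,\vartheta)$ given by $u\mapsto tu$ and $\vartheta\mapsto\vartheta+1$. Its fixed field is $\CC(x)$.
With a solution $(p,g)$ associate the row and the difference operator
\[
f=(f_1,\dots,f_n)=p\,g^{\vartheta},\qquad \Dc=\sum_{k=0}^n(-1)^k\Delta_k(u)\,\tau^{n-k}.
\]
Since $g$ is unipotent, $f_j\in\CC[u,\vartheta]$. We have $\Dc f_j=0$ and $\det[\tau^rf_j]_{r=0}^{n-1}=\phi$.

\begin{lem}\label{lem:sol}
Let $(p,g)$ be a solution of type $\nu$, and let all $z_a$ be nonzero.

{\rm(i)} We have $p_1(0)\ne0$, $\deg p_1=\nu_1$, $g_{i,i+1}(0)\neq0$ and $\deg_ug_{i,i+1}=\nu_{i+1}-\nu_i$.
Formula \eqref{fm} gives $P_i=g_{i,i+1}/g_{i,i+1}(0)$.

{\rm(ii)} If $\phi$ is not divisible by a complete string, then the $f_j$ form a $\CC[x]$-basis of
the kernel of $\Dc$ in $\CC[u,\vartheta]$. In this case $\nu$, $Q_i$ and $P_i$ are determined by $\Dc$.
\end{lem}

\begin{proof}
(i) The leading minor of order $k$ takes the value $p_1(0)^k\prod_{i<k}g_{i,i+1}(0)^{k-i}$ at $u=0$.
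Up to a power of $t$, the coefficient of $u^N$ in $\Delta_0$ is the same expression, with $k=n$, in the
coefficients of the highest allowed powers of $u$. This proves the first assertion.
Before the minors $Q_i$ are normalized, the Desnanot--Jacobi identity reads
\begin{equation}\label{dj}
Q_i(u)\wt Q_i(tu)-Q_i(tu)\wt Q_i(u)+g_{i,i+1}\,Q_i(u)Q_i(tu)=Q_{i+1}(u)Q_{i-1}(tu),
\end{equation}
where $\wt Q_i$ is the minor in the first $i$ rows and the columns $1,\dots,i-1,i+1$.
Divide by $Q_i(u)Q_i(tu)$ and apply $\Av$ to get \eqref{fm}. Note that evaluating \eqref{dj} at $s$ and $s/t$,
where $Q_i(s)=0$, gives the Bethe equations
\[
Q_{i+1}(s)\,Q_i(s/t)\,Q_{i-1}(ts)+Q_{i+1}(s/t)\,Q_i(ts)\,Q_{i-1}(s)=0.
\]

(ii) Any element of the kernel has the form $\sum h_jf_j$ with $h_j\in\CC(x)$. If some $h_j$ has a pole at
$x=a$, then a nontrivial constant combination of the $f_j$ is divisible by $x-a$. Then so is $\phi$,
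a contradiction. Hence another solution with the same $\Dc$ has the form $(ph,h^{-1}gh)$ with
$h\in\mathrm{GL}_n(\CC[x])$. Both $g$ and $h^{-1}gh$ are regular unipotent and upper triangular.
So $h$ is upper triangular, with constant diagonal entries, and the claim follows.
\end{proof}

\section{Loop symmetry}
\label{sec:loop}

For $i=1,\dots,n-1$ set $K_i=q^{e_{i+1,i+1}-e_{ii}}$ and introduce operators on $W$ by
\[
E_i=\sum_{a=1}^NK_i^{\ot(a-1)}\ot e_{i+1,i}\ot1^{\ot(N-a)},\qquad
F_i=\sum_{a=1}^N1^{\ot(a-1)}\ot e_{i,i+1}\ot(K_i^{-1})^{\ot(N-a)}.
\]
Furthermore, set
\[
\pi(z)=e_{12}+\dots+e_{n-1,n}+z\,e_{n1},\qquad \Pi=\pi(z_1)\ot\dots\ot\pi(z_N).
\]
For nonzero $z_a$ put $E_0=\Pi E_1\Pi^{-1}$ and $F_0=\Pi F_1\Pi^{-1}$. These operators give the standard action
of $\U_q(\wh\sll_n)$ on $W$, and conjugation by $\Pi$ lowers the indices by $1$ modulo $n$.
The matrix elements of the divided powers $E_i^{(k)}$ and $F_i^{(k)}$ are Laurent polynomials in $q$, so they can be specialized.

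Define $S_i:W_m\to W_{s_im}$, where $s_i$ is the transposition $(i,i+1)$, by
\begin{equation}\label{si}
S_i=\sum_{k\geqslant\max(0,-d)}(-q)^k\,\frac{\xi_i-\xi_{i+1}}{\xi_i-t^{d+k}\xi_{i+1}}\,F_i^{(d+k)}E_i^{(k)},
\qquad d=m_{i+1}-m_i.
\end{equation}
This is a version of the dynamical Weyl group operator of \cite{ev}.
Part (iii) of the next lemma is known \cite{dfm,km}, and the method goes back to \cite{ps}.

\begin{lem}\label{lem:int}
{\rm(i)} The operator $\Pi$ intertwines the transfer matrices for $(m,\xi)$ with those for the weight
$(m_2,\dots,m_n,m_1)$ and the twist $(\xi_2,\dots,\xi_n,\xi_1)$.

{\rm(ii)} The operator $S_i$ intertwines the transfer matrices for $(m,\xi)$ and $(s_im,s_i\xi)$.

{\rm(iii)} If $t$ has order $\ell$, then all $E_i^{(\ell)}$ and $F_i^{(\ell)}$ commute with the transfer matrices on $\Hc$.
\end{lem}

\begin{proof}
Take $q$ to be generic until the last step.

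(i) The matrix $R(z/z')$ commutes with $\pi(z)\ot\pi(z')$. Hence for fixed $u\ne0$ the operator
$\pi(z)L(uz)\pi(z)^{-1}$, which has the form $L'^+-uzL'^-$, defines a new action of $\U_q(\gl_n)$ on $\Lambda^k$.
The weights are cyclically permuted, so the new module has the same character and is isomorphic to $\Lambda^k$.
This gives (i).

(ii) Let $\U_q(\sll_2)$ act on $W$ by $E_i,F_i$, and on $\Lambda^k$ by
\[
E\mapsto\frac{(l^+_{ii})^{-1}\,l^+_{i,i+1}}{q-q^{-1}},\qquad
F\mapsto-\frac{l^-_{i+1,i}\,l^+_{ii}}{q-q^{-1}},\qquad K\mapsto(l_{ii}^+)^{-1}\,l^+_{i+1,i+1}.
\]
We use the coproduct $\Delta(E)=E\ot1+K\ot E$, $\Delta(F)=F\ot K^{-1}+1\ot F$.
Take the limits of \eqref{rll} as $u\to0$ and $u\to\infty$, and consider their entries $(i,i+1)$ and $(i+1,i)$,
respectively, in the first space. They show that the operator $\Lc=L_1(uz_1)\cdots L_N(uz_N)$ on
$\Lambda^k\ot W$ satisfies
\begin{equation}\label{cov}
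\Delta(X)\,\Lc=\Lc\,\Delta^{\rm op}(X),\qquad X\in\U_q(\sll_2).
\end{equation}

The $\U_q(\sll_2)$-module $\Lambda^k$ is a direct sum of submodules of dimensions $1$ and $2$ spanned by weight vectors.
We consider their contributions to \eqref{tk} separately. A one-dimensional summand contributes an operator which
commutes with $E$ and $F$, multiplied by a monomial in the $Z_j$ that involves $Z_i,Z_{i+1}$ only through
$Z_iZ_{i+1}$. So it has the required properties.

For a summand with the basis $v_+,v_-$, write the corresponding diagonal block of $\Lc$ as
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ and set $T(a,b)=aA+bD$. Its contribution is
$T(Z_i,Z_{i+1})$ times a monomial in the other $Z_j$. Relation \eqref{cov} gives
\begin{alignat*}{3}
EA&=q^{-1}(AE-C),&\qquad ED&=q\,(DE+CK),&\qquad EC&=q\,CE,\\
AF&=q\,(FA-B),&\qquad DF&=q^{-1}(FD+K^{-1}B),&\qquad FB&=q\,BF.
\end{alignat*}
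By induction, on the subspace of $W$ where $K=q^d$ we get
\begin{align}
E^{(k)}\,T(a,b)&=T(aq^{-k},bq^k)\,E^{(k)}-q^{-1}(a-bq^{d+2k})\,CE^{(k-1)},\label{et}\\
T(a,b)\,F^{(k)}&=F^{(k)}\,T(aq^k,bq^{-k})-q\,(a-bq^{-d})\,F^{(k-1)}B.\label{tf}
\end{align}
Set $G_k=F^{(d+k)}E^{(k)}$. These formulas show that the linear form $T(b,a)G_k-G_kT(a,b)$ in $a,b$
vanishes at $a=bq^{d+2k}$. Therefore,
\begin{equation}\label{gk}
T(b,a)\,G_k-G_k\,T(a,b)=(a-bq^{d+2k})\,(DG_k-G_kA).
\end{equation}

The sum $\sigma=\sum_k(-q)^kG_k$ is Lusztig's symmetry; see \cite[Sec.~6.1]{ckm} for this form of it.
By \cite[Prop.~5.3.4]{l}, it acts on a tensor product as
$(\sigma\ot\sigma)\big(1+\sum_{r>0}\gamma_rF^r\ot E^r\big)$ with scalars $\gamma_r$. Also, $\sigma v_+=v_-$.
By \eqref{cov}, composing $\Lc$ with the flip gives a homomorphism $W\ot\CC^2\to\CC^2\ot W$, which must commute with $\sigma$.
Apply this to $w\ot v_+$ and take the component along $v_-$ to get $D\sigma=\sigma A$. Now \eqref{gk} shows that
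$\sum_k(-q)^kG_k/(a-bq^{d+2k})$ intertwines $T(a,b)$ and $T(b,a)$. For $(a,b)=(Z_i,Z_{i+1})$ this sum is
proportional to \eqref{si}.

(iii) Specialize $q$ and take $k=\ell$. Use \eqref{et} with $(a,b)=(q^{m_i},q^{m_{i+1}})$, and \eqref{tf} with
$(a,b)=(q^{m_i+\ell},q^{m_{i+1}-\ell})$. The last terms vanish, since $t^\ell=t^d=1$.
This proves (iii) for $i\ne0$. The case $i=0$ follows by (i).
\end{proof}

Let $t$ have order $\ell$. Our choice of sign gives $q^{\ell^2}=1$. If $\ell$ divides $d$, then the $q$-binomial coefficient
$\genfrac{[}{]}{0pt}{}{d}{r}$ vanishes for $0<r<\ell$ and equals $d/\ell$ for $r=\ell$. Hence on $\Hc$ we have
\[
[E_i^{(\ell)},F_j^{(\ell)}]=\delta_{ij}\,\frac{m_{i+1}-m_i}{\ell},\qquad
E_i^{(r\ell)}=\frac{(E_i^{(\ell)})^r}{r!},\qquad F_i^{(r\ell)}=\frac{(F_i^{(\ell)})^r}{r!},
\]
where $m_0=m_n$. The Serre relations hold automatically, since $\Hc$ is finite-dimensional.
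The action of $L\sll_n$ on $\Hc$ is thus defined by
\[
e_{i+1,i}\mapsto E_i^{(\ell)},\qquad e_{i,i+1}\mapsto F_i^{(\ell)},\qquad
\zeta^{-1}e_{1n}\mapsto E_0^{(\ell)},\qquad \zeta\,e_{n1}\mapsto F_0^{(\ell)}.
\]

To find the evaluation parameters, we will use the operator
\[
Y=S_1S_2\cdots S_{n-1}\,\Pi
\]
on $W_m$. Each $S_i$ is taken with the weight and twist produced by the preceding factors; their components in
the positions $i,i+1$ are $(m_{i+1},m_1)$ and $(\xi_{i+1},\xi_1)$. By Lemma~\ref{lem:int}, $Y$ commutes with the
transfer matrices. For $n=2$, compare the next proposition with the eigenvalues of the quantum tautological line bundle
in \cite{psz}.

\begin{prop}\label{prop:y}
Proposition~\ref{prop:gen} remains true if $Y$ is added to the family of transfer matrices.
Its eigenvalue corresponding to $p\in\Omega_m$ is $(-1)^Nq^{N-m_1}\,p_{1,m_1}$.
\end{prop}

\begin{proof}
As before, we may take generic $q$ and $\xi$. Then the tuple $(\Delta^\xi_k(p))$ determines $p$.
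Let $\check R(v)$ be $R(v)$ followed by the flip. Acting in the factors $a,a+1$, the operator
$\check R(z_a/z_{a+1})$ commutes with $E_i$ and $F_i$ for $i\ne0$. It intertwines $T_k(u)$ and $\Pi$ with the
same operators for $z_a$ and $z_{a+1}$ swapped. Since the spectrum is generically simple, the eigenvalue of $Y$ is therefore
a rational function $\eta$ on $\Omega_m$. It is integral over the symmetric polynomials in $z$, so it is a polynomial.
It is homogeneous of degree $m_1$.

If $z_N=0$, then the span of the words with $w_N=1$ is killed by $\Pi$. This span is preserved by the transfer
matrices, which act on it as those for $N-1$ factors, the weight $(m_1-1,m_2,\dots,m_n)$ and the same twist.
Hence, if $m_1>0$, then $\eta$ vanishes on the hyperplane $p_{1,m_1}=0$.
In all cases $\eta$ is a constant multiple of $p_{1,m_1}$.

To find the constant, set $z_a=0$ for all $a>m_1$, keeping the other $z_a$ nonzero. Then $\Pi$ kills all words except those
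beginning with $m_1$ letters $1$. Modulo the kernel of $\Pi$, such a word has a nonzero image under $Y$ only through the terms in which
each $S_i$ changes all letters $i$ to $i+1$ and all letters $i+1$ to $i$. This is the term $F_i^{(m_1)}E_i^{(m_{i+1})}$,
and the relevant matrix element is $q^{-m_1m_{i+1}}q^{m_1m_{i+1}}=1$. So $Y$ has the eigenvalue
\[
(-q)^{N-m_1}\,\varkappa,\qquad\text{where}\quad
\varkappa=z_1\cdots z_{m_1}\prod_{j>1}\frac{\xi_j-\xi_1}{\xi_j-t^{m_1}\xi_1}.
\]
On the other hand, $\deg\phi=m_1$. So a point of the fiber with $p_{1,m_1}\ne0$ has $p_2=\dots=p_n=1$, and then
$\Delta_0^\xi(p)=\phi$ gives $p_{1,m_1}=(-1)^{m_1}\varkappa$.
\end{proof}

Let $t$ have order $\ell$, let $m$ be a weight of $\Hc$, and let $\xi\to(1,\dots,1)$. The fraction in \eqref{si} equals $1$
if $\ell$ divides $k$, and tends to $0$ otherwise. As $(-q)^\ell=-1$, the limit of $S_i$ is
$\sum_r(-1)^rF_i^{(d+r\ell)}E_i^{(r\ell)}$. This is the action of the element of $\mathrm{SL}_n$ which takes
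$e_{i+1}\mapsto e_i$ and $e_i\mapsto-e_{i+1}$ and fixes the other basis vectors.
Conjugation by $\Pi$ acts on $L\sll_n$ as conjugation by $\pi(\zeta)$.
Hence $Y$ tends to an invertible operator $Y_0$ on $\Hc$, and
\begin{equation}\label{y0}
Y_0\,X\,Y_0^{-1}=\gamma\,X\,\gamma^{-1}\quad\text{for}\quad X\in L\sll_n,\qquad \gamma=\diag(-\zeta,1,\dots,1).
\end{equation}

\section{Hilbert schemes and eigenspaces}
\label{sec:hilb}

From now on $t$ has order $\ell$. Let $\KK$ be the field of Puiseux series in a variable $\varepsilon$.
It is algebraically closed, and its valuation ring $\Oc$ is henselian with the residue field $\CC$.
A bar will denote reduction to $\CC$. Take the nonresonant twist $\xi_j=1+j\varepsilon$.
Propositions~\ref{prop:gen} and \ref{prop:y} are algebraic statements, so they hold over $\KK$.
For the weights of $\Hc$, the matrices $T_k(u)$ and $Y$ are defined over $\Oc$. The joint spectrum of
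$T_k(u)$ and $Y_0$ on $\Hc$, with multiplicities, is the reduction of their joint spectrum over $\KK$.

Set
\[
\chi(y)=(y-\xi_1)\cdots(y-\xi_n),\qquad \Rc=\Oc[y]/(\chi).
\]
By a {\em configuration} over $\Oc$ we mean a pair $(J,\psi)$ of the following form. First, $J$ is an ideal of the polynomial ring
$\Rc[\alpha]$ whose quotient is a free $\Oc$-module of rank $M$. Second,
$\psi=\sum_r\psi_ru^r\in\Rc[[u]]$ is a series with $\Av\psi=1$ such that
\begin{equation}\label{rec}
\sum_kb_k\,\psi_{r+k\ell}=0\qquad\text{for all}\quad r>c\quad\text{and}\quad \sum_kb_k\alpha^k\in J.
\end{equation}
Configurations over $\KK$ and $\CC$ are defined in the same way, with $\Rc$ replaced by
$\Rc\ot\KK=\KK^n$ and $\bar\Rc=\CC[y]/(y-1)^n$, respectively.

Let $\res:\Rc\to\Oc$ take the coefficient of $y^{n-1}$. The pairing $\res(ab)$ on $\Rc$ is perfect.
For a fixed residue of $r$ modulo $\ell$, a solution of \eqref{rec} is an $\Rc$-linear map
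$\Rc[\alpha]/J\to\Rc$, or equivalently an $\Oc$-linear functional on $\Rc[\alpha]/J$.
So $\psi$ amounts to $\ell-1$ such functionals together with $\psi_1,\dots,\psi_c\in\Rc$. Thus the
configurations form a vector bundle of rank $(\ell-1)M+nc=N-M$ over the Hilbert scheme of the ideals $J$.

Consider the matrix whose rows are the coordinates of $y^r\psi(t^ru)$, $r=0,\dots,n$, in the basis $1,y,\dots,y^{n-1}$.
Let $\Delta_k(J,\psi)$ be its minor with the row $r=n-k$ deleted, multiplied by
\[
\delta(x)=\det\big(1-\alpha x\ \big|\ \Rc[\alpha]/J\big).
\]

Over $\KK$, the ideal $J$ is given by $n$ monic polynomials in $\alpha$. Let $M_j$ be their degrees and let
$\delta_j(x)$ be the reversed polynomials, so that $\delta_j(0)=1$. Condition \eqref{rec} says that
\begin{equation}\label{pj}
p_j=\delta_j(x)\,\psi\big|_{y=\xi_j}
\end{equation}
is a polynomial of degree at most $m_j=c+\ell M_j$. Conversely, $\delta_j=\Av p_j$. This identifies the
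configurations over $\KK$ with the disjoint union of the spaces $\Omega_m(\KK)$ over all weights of $\Hc$.
Under this identification $\Delta_k(J,\psi)=\Delta_k^\xi(p)$.

\begin{lem}\label{lem:proper}
Every configuration over $\KK$ with $\Delta_0(J,\psi)=\phi$ comes from a unique configuration over $\Oc$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:gen}, the coefficients of the $\Delta_k$ are eigenvalues of matrices over $\Oc$, and so lie in $\Oc$.
We have
\begin{equation}\label{psieq}
\sum_{k=0}^n(-1)^k\,\Delta_k(u)\,y^{n-k}\,\psi(t^{n-k}u)=0.
\end{equation}
The coefficient of $u^r$ in this relation expresses $\chi(t^ry)\,\psi_r$ in terms of the preceding coefficients.
If $\ell\nmid r$, then $\chi(t^ry)$ is invertible in $\Rc$. If $\ell\mid r$ and $r>0$, then $\psi_r=0$.
Hence $\psi\in\Rc[[u]]$. Now $\delta$ is the quotient of $\phi$ by a series in $1+u\,\Oc[[u]]$, so $\delta\in\Oc[x]$.
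Thus the image of $\Rc[\alpha]$ in $\KK^n[\alpha]/J$ is finitely generated over $\Oc$, and so is free of rank $M$.
The kernel of the map onto this image is the required ideal.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:spec}.}
Let $(p,g)$ be a solution of type $\nu$. For a nonresonant complex twist $\xi$, replace the diagonal of $g$ by
$\xi_1,\dots,\xi_n$. The new matrix equals $h\diag(\xi)\,h^{-1}$, where $h$ is upper unitriangular over $\CC[x]$ and
satisfies the same degree bounds as $g$. Hence $\deg\,(ph)_j\leqslant\nu_j$, and the new minors are those
of the pair $(ph,\diag(\xi))$. For $\xi$ near $(1,\dots,1)$, divide them by the constant term of the new $\Delta_0$.
By Proposition~\ref{prop:gen} we get a joint eigenvalue on $W_\nu$, for inhomogeneities which tend to $z$
as $\xi\to(1,\dots,1)$. In the limit, $(\Delta_k)$ is a joint eigenvalue on $W_\nu\subset\Hc$.

Conversely, by Lemma~\ref{lem:proper} each joint eigenvalue on $\Hc$ has the form $(\Delta_k(J,\psi))$ for a
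configuration over $\CC$. The ideal $J$ has a triangular $\CC[\alpha]$-basis
\[
b_i=a_i(\alpha)\,(y-1)^{n-i}+\sum_{j<i}a_{ij}(\alpha)\,(y-1)^{n-j},\qquad i=1,\dots,n,
\]
where $a_i$ is monic of some degree $M_i$, and $\deg a_{ij}<M_j$. Since $(y-1)\,b_{i+1}\in J$, the polynomial
$a_i$ divides $a_{i+1}$. So the numbers $\nu_i=c+\ell M_i$ are weakly increasing, and their sum is $N$.

The leading coefficients of the $b_i$ in $\alpha$ are linearly independent. Therefore, the reversed polynomials
$b_i^*=x^{M_i}b_i(x^{-1})$ satisfy
\[
y\,b_j^*=\sum_ib_i^*\,g_{ij}(x)
\]
for an upper unitriangular polynomial matrix $g$ with $\deg_xg_{ij}\leqslant M_j-M_i$.
By \eqref{rec}, $p_i=\res(b_i^*\psi)$ is a polynomial of degree at most $\nu_i$.
The entries of the row $p(t^ru)g^r$ are $\res\big(b_j^*\,y^r\psi(t^ru)\big)$. Moreover, the matrix
$\big[\res\big((y-1)^{i-1}b_j^*\big)\big]$ is triangular, with the reversed polynomials $a_i^*$ on the diagonal.
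Its determinant is $a_1^*\cdots a_n^*=\delta$. Hence the minors of \eqref{rows} coincide with $\Delta_k(J,\psi)$.
\qed

\medskip

Note that for the solution just constructed we have
\begin{equation}\label{pia}
P_i=g_{i,i+1}=a^*_{i+1}/a^*_i.
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:irr}.}
The set of $z$ for which the theorem holds is constructible and defined over $\overline\QQ$. So we may
assume that the $z_a$ are algebraically independent. Then the fibers of Proposition~\ref{prop:gen} over $\KK$ are reduced.
By Lemma~\ref{lem:proper}, the spectrum on $\Hc$ with multiplicities is thus indexed by the configurations over $\Oc$
with $\Delta_0=\phi$.

\smallskip
{\em Step 1: the reductions.}
By Brian\c con's theorem \cite{bri}, the ideals of colength $e$ supported at a given point of the plane form an
irreducible variety of dimension $e-1$. Those whose quotient is generated by $y$ form a nonempty open subset.
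The support of an ideal of $\bar\Rc[\alpha]$ lies on the line $y=1$. Hence the ideals of colength $M$ form a variety
of dimension $M$, and outside a subset of smaller dimension they have the form
\begin{equation}\label{graph}
\bar J=\prod_s\big((y-1)^{e_s},\ \alpha-\beta_s(y)\big),\qquad 1\leqslant e_s\leqslant n,\qquad \sum_se_s=M.
\end{equation}
Here $\deg\beta_s<e_s$, and the numbers $\alpha_s=\beta_s(1)$ are distinct.

For fixed $(e_s)$, the configurations $(\bar J,\bar\psi)$ of this form are parameterized by a smooth irreducible
variety $X_{(e_s)}$ of dimension $N$, defined over $\overline\QQ$. All other configurations form a set of smaller dimension.
The coefficients of $u,\dots,u^N$ in $\Delta_0$ define a map to $\CC^N$, and those of $\phi$ are algebraically independent.
Therefore, every configuration over $\CC$ with $\Delta_0=\phi$ is a generic point over $\overline\QQ$ of some $X_{(e_s)}$.
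This has three consequences:
\begin{itemize}
\item[(a)] the map $X_{(e_s)}\to\CC^N$ is \'etale at this point;
\item[(b)] the numbers $\alpha_s$ are algebraically independent;
\item[(c)] $\bar J$ consists of all elements of $\bar\Rc[\alpha]$ which satisfy the relations in \eqref{rec}.
\end{itemize}
For (c), observe that $\bar\Rc[\alpha]/\bar J$ is a product of truncated polynomial rings, so a generic functional on it
does not vanish on a nonzero ideal.

The eigenvalue $(\Delta_k)$ determines $\bar\psi$ by \eqref{psieq}, and then $\bar J$ by (c).
Fix an eigenvalue, let $(\bar J,\bar\psi)$ be its configuration, and let $\Ec\subset\Hc$ be the generalized eigenspace.
For the ideal \eqref{graph} we have $a_i=\prod_{e_s>n-i}(\alpha-\alpha_s)$. By \eqref{pia} and Lemma~\ref{lem:sol}(ii),
every solution with this eigenvalue has
\begin{equation}\label{pigen}
P_i(x)=\prod_{s:\ e_s=n-i}(1-\alpha_sx).
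\end{equation}

\smallskip
{\em Step 2: the lifts.}
Let $(J,\psi)$ be a configuration over $\Oc$ with the reduction $(\bar J,\bar\psi)$. Since $\Oc$ is henselian,
$\Rc[\alpha]/J$ is a product of local algebras which are free of ranks $e_s$. By Nakayama's lemma each of them is
generated by $y$. So it is the quotient of $\Oc[y]$ by a monic divisor of $\chi$ of degree $e_s$. Thus,
\begin{equation}\label{lift}
J=\prod_s\Big(\prod_{j\in I_s}(y-\xi_j),\ \ \alpha-\beta'_s(y)\Big)
\end{equation}
for unique subsets $I_s\subset\{1,\dots,n\}$ with $|I_s|=e_s$, and unique lifts $\beta_s'$ of $\beta_s$ with $\deg\beta'_s<e_s$.

For fixed subsets $I_s$, the configurations of the form \eqref{lift} are parameterized by a vector bundle over an open subset
of an affine space over $\Oc$. This is a smooth $\Oc$-scheme with the special fiber $X_{(e_s)}$.
By (a) and Hensel's lemma, it has exactly one point which reduces to $(\bar J,\bar\psi)$ and satisfies $\Delta_0=\phi$.
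So the lifts are in bijection with the tuples $(I_s)$.

The lift labeled by $(I_s)$ has the weight $m_j=c+\ell\,\#\{s\mid j\in I_s\}$. By \eqref{pj},
\[
\bar p_1=\bar\psi\big|_{y=1}\prod_{s:\ 1\in I_s}(1-\alpha_sx)=Q_1(u)\prod_{s:\ e_s<n,\ 1\in I_s}(1-\alpha_sx).
\]
Set $\zeta_s=q^\ell\alpha_s$ and recall that $q^{2\ell}=1$. By Proposition~\ref{prop:y}, the corresponding eigenvalue of $Y_0$ is
$\prod_{1\in I_s}(-\zeta_s)$, up to a factor independent of the lift. Now compare $\Ec$ with the module
\[
\Vc=\bigotimes_s\big({\textstyle\bigwedge^{e_s}}\CC^n\big)(\zeta_s),
\]
which is \eqref{mod} by \eqref{pigen}. We have shown that $\Ec$ and $\Vc$ have the same $\sll_n$-character.
Moreover, up to a common factor, the spectrum of $Y_0$ on each weight space of $\Ec$ is the spectrum of
$\gamma$ on the same weight space of $\Vc$.

\smallskip
{\em Step 3: the module structure.}
By \cite{cp}, the finite-dimensional irreducible $L\sll_n$-modules are the tensor products $\bigotimes_bV_{\lambda_b}(b)$ of
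irreducible evaluation modules at distinct nonzero points $b$. Take a composition series of $\Ec$ for the joint action of
$L\sll_n$ and $Y_0$, and let $\Ec'$ be the factor containing the highest weight $\nu$. By Clifford's theorem, $\Ec'$ is
a sum of irreducible $L\sll_n$-modules which are conjugate under the powers of $Y_0$ and so have equal characters.
As $\nu$ has multiplicity one, $\Ec'=\bigotimes_bV_{\lambda_b}(b)$ is irreducible.
By \eqref{y0} and Schur's lemma, $Y_0$ acts on it as a multiple of $\gamma$.

Fix $i$ with $d=\deg P_i>0$. Let $k_b\geqslant0$ be the $i$-th Dynkin label of $\lambda_b$, numbered so that $\bigwedge^{n-i}\CC^n$
has the $i$-th label $1$. Then $\sum k_b=d$. Let $m$ be a permutation of $\nu$ with $(m_1,m_2)=(\nu_i,\nu_{i+1})$.
The weights
\[
(m_1+r\ell,\ m_2-r\ell,\ m_3,\dots,m_n),\qquad r=0,\dots,d,
\]
form an edge of the weight polytope. The sum of these weight spaces of $\Ec'$ is the tensor product of
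irreducible $\sll_2$-modules of dimensions $k_b+1$. Divide $Y_0$ by its eigenvalue for $r=0$. Its eigenvalues on $\Ec'$ are then
the numbers $-b$ with $k_b>0$ for $r=1$, and $\prod_b(-b)^{k_b}$ for $r=d$.

By Step~2, each $b$ with $k_b>0$ must be one of the $\zeta_s$ with $e_s=n-i$, and
\[
\prod_bb^{k_b}=\prod_{s:\ e_s=n-i}\zeta_s.
\]
Now (b) forces $k_{\zeta_s}=1$ for all these $s$. As this holds for every $i$, we get $\Ec'\cong\Vc$.
Comparing dimensions, we conclude that $\Ec\cong\Vc$. The transfer matrices act on $\Ec$ by scalars due to Schur's lemma.
\qed

\begin{remark}\label{rem:count}
Let $d_\nu$ be the number of distinct eigenvalues of type $\nu$ for generic $z$, and write $\nu_i=c+\ell M_i$.
Taking characters in Theorem~\ref{thm:irr} gives
\[
\sum_\nu d_\nu\;\mathsf e_n^{M_1}\prod_{i=1}^{n-1}\mathsf e_{n-i}^{M_{i+1}-M_i}
=\sum_m\frac{N!}{m_1!\cdots m_n!}\,\prod_{j=1}^ny_j^{(m_j-c)/\ell}.
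\]
Here the $\mathsf e_k$ are the elementary symmetric polynomials in $y_1,\dots,y_n$, and $m$ runs over the weights of $\Hc$.
This identity determines all $d_\nu$. For $n=\ell=2$ and $c=0$ it gives the free fermion count $d_\nu=2^{\nu_1}\binom{M}{\nu_1}$.
\end{remark}

\section{The XXZ chain}
\label{sec:xxz}

Let $n=2$ and let all $z_a$ be positive. Then $\phi$ is not divisible by a complete string.
Denote by $H$ the operator on $\Hc$ given by $\zeta\,(e_{11}-e_{22})\in L\sll_2$.

\begin{lem}\label{lem:herm}
There is a positive definite Hermitian form on $\Hc$ for which $T_1(v/q)$ is normal for all $v>0$, and
\begin{equation}\label{adj}
(\zeta^re_{12})^\dagger=\zeta^{r+1}e_{21}\quad\text{for}\quad r\in\ZZ,\qquad H^\dagger=H.
\end{equation}
In particular, $H$ and the coefficients of $T_1(u)$ are diagonalizable.
\end{lem}

\begin{proof}
Equip the $a$-th factor of $W$ with a diagonal form such that $e_{12}^\dagger=z_ae_{21}$.
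On $\Lambda^1$ we have $l^+_{12}=-(q-q^{-1})e_{12}$ and $l^-_{21}=(q-q^{-1})e_{21}$. Write
$q^{1/2}L_a(vz_a/q)$ as a matrix on $\Lambda^1$. Since $|q|=1$, a diagonal conjugation independent of $a$ brings it to the form
\[
\begin{pmatrix}A&B\\-B^\dagger&A^\dagger\end{pmatrix},\qquad
\begin{aligned}
A&=\diag\big(q^{-1/2}-q^{1/2}vz_a,\ q^{1/2}-q^{-1/2}vz_a\big),\\
B&=-(q-q^{-1})\sqrt v\,e_{12}.
\end{aligned}
\]
Entries from different factors commute, so the product over $a$ has the same form. As $|Z_1|=|Z_2|=1$,
the operator $T_1(v/q)$ on each $W_m$ is a multiple of a self-adjoint one.

The definitions give $E_1^\dagger=E_0$ and $F_1^\dagger=F_0$ for all $q$ on the unit circle, and so the same holds for the divided powers.
Hence taking adjoints acts on $L\sll_2$ as the antilinear map $X\mapsto\diag(\zeta^{-1},1)\,\overline X^{\,\rm t}\diag(\zeta,1)$,
where $\overline\zeta=\zeta$. This implies \eqref{adj}.
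\end{proof}

\begin{lem}\label{lem:desc}
For complex inhomogeneities near $z$, there is a basis of $\Hc$ in which $T_1(u)$ and the generators of $L\sll_2$
are holomorphic functions of the coefficients of $\phi$.
\end{lem}

\begin{proof}
The operator $\check R(v)/(q-q^{-1}v)$ is holomorphic and invertible near the positive half-line, and equals $1$ at $v=1$.
Using it, we may reorder the $z_a$ so that equal ones are adjacent. By the Yang--Baxter and unitarity relations, these
operators define an action of the stabilizer of $z$ in the symmetric group on the trivial bundle with the fiber $\Hc$ near $z$.
The action commutes with our operators and is trivial on the fiber over $z$. Averaging a constant basis gives an invariant basis.
The matrix elements in this basis are invariant functions, and so are holomorphic in $\phi$.
\end{proof}

We will use the Bauer--Fike estimate \cite{bf}: if a diagonalizable matrix is perturbed by $O(\epsilon)$, then its
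eigenvalues move by $O(\epsilon)$.

\paragraph{Proof of Theorem~\ref{thm:xxz}.}
Fix a solution of type $\nu$ and set $d=(\nu_2-\nu_1)/\ell$. We may rescale $p_1$ and $p_2$ and add to $p_2$ a multiple of $p_1$
without changing the minors. So we may assume that $(Q,\wt Q,P)=(p_1,p_2,g_{12})$ lies in the affine space $X$ defined by
\[
Q(0)=P(0)=1,\qquad \deg Q\leqslant\nu_1,\qquad \deg\wt Q\leqslant\nu_2,\qquad \deg_xP\leqslant d,
\]
and by the vanishing of the coefficients of $1,x,\dots,x^d$ in $\wt Q$. We have $\dim X=N$, and
\[
\Delta_0=Q(u)\wt Q(tu)-Q(tu)\wt Q(u)+P(x)\,Q(u)Q(tu)
\]
defines a map from $X$ to the $N$-dimensional space of polynomials $\phi$. By Lemma~\ref{lem:sol}, at our point
$\deg Q=\nu_1$ and $\deg_xP=d$, and the kernel of $\Dc$ in $\CC[u]$ is $\CC[x]\,Q$.

\smallskip
{\em The map is a local isomorphism.}
Take a line in $X$ through our point, with a parameter $\epsilon$, along which $\Delta_0=\phi+O(\epsilon^2)$.
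By Theorem~\ref{thm:spec}, $\Delta_1$ is an eigenvalue of $T_1$ for all small $\epsilon$.
Lemmas~\ref{lem:herm} and \ref{lem:desc} and the Bauer--Fike estimate show that it also moves by $O(\epsilon^2)$.
So the derivative of $\Dc$ at $\epsilon=0$ vanishes, and $\Dc$ kills the derivatives of
$f_1=Q$ and $f_2=\wt Q+\vartheta PQ$. The derivative of $Q$ thus lies in $\CC[x]\,Q$. It has degree at most $\nu_1$ and no constant term, so it is zero.
The derivative of $P$ is then zero by \eqref{fm}. Finally, the derivative of $\wt Q$ has the form $h(x)Q$ with $\deg h\leqslant d$,
and it is zero by our normalization. Hence the differential of the map is injective.

\smallskip
{\em The roots are simple and positive.}
Write $P=\prod_{s=1}^d(1-\alpha_sx)$ and $\zeta_s=q^\ell\alpha_s$. By Theorem~\ref{thm:irr}, all sums $\pm\zeta_1\pm\dots\pm\zeta_d$ are
eigenvalues of $H$ for a dense set of nearby points of $X$. By continuity this holds for all nearby points.
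Suppose that $\zeta_1=\zeta_2$ at our point. Replace them by $\zeta_1\pm\sqrt\epsilon$, keeping the other data fixed.
This is a holomorphic curve in $X$, so $H$ changes by $O(\epsilon)$. However, its eigenvalue $\zeta_1-\zeta_2+\zeta_3+\dots+\zeta_d$
moves by $2\sqrt\epsilon$. This contradicts the Bauer--Fike estimate. So the $\zeta_s$ are distinct.
They are real, since $H$ is self-adjoint. Their positivity will be checked at the end.

\smallskip
{\em No other eigenvalue merges with ours.}
Take a sequence of generic polynomials $\phi'\to\phi$, and normalized solutions $(Q',\wt Q',P')$ of a fixed type $\nu'$
whose operators tend to $\Dc$. After passing to a subsequence, suitable scalar multiples of $Q'$ converge to a nonzero
polynomial killed by $\Dc$, that is, to $h(x)Q$. In particular, $\nu_1'\geqslant\nu_1$. By \eqref{fm}, the corresponding multiples of
$P'$ converge to $P/h^2$ outside a finite set. So $P/h^2$ is a polynomial of degree at most $(\nu'_2-\nu'_1)/\ell$.
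Since $P$ has simple roots, $h$ is constant and $\nu'=\nu$. Therefore, $Q'\to Q$ and $P'\to P$.

The linear map $\wt Q\mapsto Q(u)\wt Q(tu)-Q(tu)\wt Q(u)$ on $\CC[u]$ has the kernel $\CC[x]\,Q$, so it is injective on normalized polynomials.
Hence $\wt Q'\to\wt Q$ as well. By the local isomorphism, for generic $\phi'$ near $\phi$ there is thus exactly one eigenvalue
near ours.

By Theorem~\ref{thm:irr}, its eigenspace is $\bigotimes_s\CC^2(\zeta'_s)$ with $\zeta_s'\to\zeta_s$.
Passing to the limit, each element of $\U(L\sll_2)$ has the same trace on our eigenspace as on $\bigotimes_s\CC^2(\zeta_s)$.
The latter module is irreducible, since the $\zeta_s$ are distinct and nonzero. So the two modules are isomorphic.

Finally, let $v$ be the unit vector of weight $\nu$ in the eigenspace and let $\rho$ be a real polynomial.
By \eqref{adj},
\[
\|\rho(\zeta)\,e_{12}\,v\|^2=\sum_s\zeta_s\,\rho(\zeta_s)^2.
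\]
Choosing $\rho$ to vanish at all but one of the $\zeta_s$, we get $\zeta_s>0$.
\qed

\begin{remark}
By Theorem~\ref{thm:xxz}, the count in Remark~\ref{rem:count} is also valid for the homogeneous XXZ chain.
The eigenvalue attached to $Q=Q_1$ is given by Baxter's relation
\[
\Delta_1(u)\,Q(tu)=\phi(u)\,Q(t^2u)+\phi(tu)\,Q(u).
\]
It occurs in the weight space $W_{(\nu_1+r\ell,\,\nu_2-r\ell)}$ with multiplicity $\binom dr$, for $r=0,\dots,d$.
\end{remark}

\end{document}
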